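# The Huang–Xin blow-up criterion by integration along particle paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Xin showed that a strong solution of the isentropic compressible Navier–Stokes equations, with vacuum allowed, can break down at a finite time $T^*$ only if $\int_0^{T^*}\|\nabla u\|_{L^\infty}\,dt=\infty$. We give a short proof, consisting of two linear Gronwall inequalities. The new step is to integrate the momentum equation along particle paths. This yields an elliptic equation for the displacement, which bounds the density gradient in terms of the momentum.

## 1. Introduction

### The theorem

Write $\dot f=f_t+u\cdot\nabla f$ and consider

$$
\dot\rho=-\rho\operatorname{div}u,\qquad \rho\dot u+\nabla P=Lu,\qquad Lu=\mu\Delta u+\kappa\nabla\operatorname{div}u. \tag{1}
$$

Here $P=a\rho^\gamma$ with $a>0$ and $\gamma>1$, and the viscosities satisfy

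$$\mu>0,\qquad \kappa:=\mu+\lambda\ge0 .$$

The domain $\Omega$ and the velocity space $V$ are one of the following:

- a smooth bounded domain in $\mathbb R^3$, with $V=H^1_0$;
- $\mathbb R^3$, with $V=\{w\in L^6:\nabla w\in L^2\}$;
- $\mathbb T^2$, with $V=H^1$.

On the torus we assume $\rho\not\equiv0$. Otherwise $u$ is an arbitrary function of $t$ alone, and the data have a global stationary solution.

Let $\|\cdot\|_r$ be the $L^r(\Omega)$ norm, and put $\|w\|_V=\|w\|_6+\|\nabla w\|_2$. Fix $q\in(3,6]$ and let $Y=H^1\cap W^{1,q}\subset L^\infty$. A *strong solution* on $[0,T^*)$ is a solution of (1) such that, for each $T<T^*$,

$$
\begin{gathered}
0\le\rho\in C([0,T];Y),\qquad \rho_t\in C([0,T];L^2\cap L^q),\\
u\in C([0,T];V),\qquad \nabla^2u\in C([0,T];L^2)\cap L^2(0,T;L^q),\\
u_t\in L^2(0,T;V),\qquad \sqrt\rho\,u_t\in L^\infty(0,T;L^2).
\end{gathered}\tag{2}
$$

**Theorem 1.** *If a strong solution has maximal existence time $T^*<\infty$, then*

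$$\int_0^{T^*}\|\nabla u\|_\infty\,dt=\infty .$$

This contains Theorems 1.1 and 1.2 of Huang and Xin [HX1], whose exponent $q_0$ is our $q$. They assume $\kappa=0$ in three dimensions and $\kappa\ge0$ on $\mathbb T^2$. Our range also includes all physical viscosities in three dimensions, $2\mu+3\lambda\ge0$.

### Previous proofs

The difficulty is to bound $\nabla\rho$ in $L^q$. The proof in [HX1] starts with a Moser iteration for $\rho u$, and uses an estimate of Desjardins on the torus. The criterion was extended to physical viscosities with $\lambda<7\mu$ in [HX2].

The simplest proof we know is that of Huang, Li and Xin [HLX1], which covers all physical viscosities in three dimensions. After bounding $\rho$, it uses four estimates:

1. the basic energy inequality;
2. a coupled $L^2$ estimate for $\nabla u$ and $\nabla\rho$;
3. an energy estimate for the time-differentiated momentum equation;
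4. an $L^q$ estimate for the differentiated continuity equation.

Stronger criteria are known, and we do not reprove them. In [HLX1] only the symmetric part of $\nabla u$ is needed. An upper bound for $\rho$ suffices if $\lambda<7\mu$ [SWZ, HLX2], and also in two dimensions [JW].

The proofs in [HX1, HLX1, SWZ, HLX2] all differentiate the momentum equation in time, or along the flow, in order to control $\int\|\nabla^2u\|_q\,dt$. The same scheme is used in the recent work [LYZ].

### What is new

We show that $\int\|\nabla^2u\|_q\,dt$ need not be estimated. The density is determined by the particle displacement $\xi$, so it is enough to bound $\|\nabla^2\xi\|_q$. Up to lower-order terms, the time integral of $Lu$ along a path is $L\xi$, and the time integral of $\rho\dot u$ is the change in $\rho u$. Thus $\nabla^2\xi$ is controlled by the momentum, with no estimate of the acceleration.

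This replaces estimates 3 and 4. Estimate 1 is not needed, and estimate 2 reduces to an inequality that does not involve $\nabla\rho$. We obtain the following bound.

**Proposition 2.** *Let $(\rho,u)$ be a strong solution on $[0,T^*)$, where $T^*<\infty$. If $m(t):=\|\nabla u(t)\|_\infty$ belongs to $L^1(0,T^*)$, then*

$$\sup_{t<T^*}\big(\|\rho(t)\|_Y+\|u(t)\|_V\big)<\infty. \tag{3}$$

The proof uses no iteration, effective viscous flux or interpolation inequality, and it treats the three domains together. It does not require the finite-mass hypothesis $\rho_0\in L^1(\mathbb R^3)$ of [HLX1, SWZ, HLX2].

Several ingredients are classical. Testing with $\dot u$ is Hoff's device [H]. Lagrangian coordinates are standard in the existence theory; see for example [D]. Writing the viscous term as a time derivative goes back to the one-dimensional theory of Kanel' [K] and Kazhikhov–Shelukhin [KS]. The same idea appears in viscoelasticity [P] and, for special density-dependent viscosities, in the Bresch–Desjardins entropy [BD]. Our contribution is its use for the multidimensional constant-viscosity criterion, through identity (12) below.

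## 2. Two standard inputs

### Local theory

We use the local theory of Cho, Choe and Kim [CCK].

**(A) Local well-posedness.** Suppose $0\le\rho_0\in Y$, $u_0\in V$, $\nabla^2u_0\in L^2$, and
$$-Lu_0+\nabla P(\rho_0)=\sqrt{\rho_0}\,g\quad\text{for some }g\in L^2 .$$
Then there is a unique local strong solution. Its lifespan is bounded below in terms of the norms just listed and, on the torus, the total mass.

**(B) Continuation.** If $T^*<\infty$ and (3) holds, then the solution extends beyond $T^*$.

The printed setting of [CCK] is three-dimensional, with physical viscosities. Like [HX1], whose statement presupposes it, we also take local well-posedness as given for the remaining $\kappa\ge0$ and on $\mathbb T^2$. Statement (B) is quoted in [HX1, (1.10)] and is the concluding step of [SWZ]. For completeness, the appendix derives (B) from (A) in all our settings.

By (B), Theorem 1 follows from Proposition 2.

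### The elliptic estimate

The operator $L$ is strongly elliptic. Hence there is a constant $K$ such that, for $r\in\{2,q\}$,

$$\|\nabla^2w\|_r\le K\|Lw\|_r\qquad\text{whenever } w\in V,\ \nabla^2w\in L^r. \tag{4}$$

This is the Agmon–Douglis–Nirenberg estimate [ADN] in a bounded domain, and the Calderón–Zygmund estimate in the other two cases.

Summing over repeated indices, write $L=L^{ij}\partial_i\partial_j$ with constant matrices $L^{ij}$. For a matrix field $A$, define

$$L_Aw=L^{ij}A_{ki}A_{lj}\,\partial_k\partial_lw .$$

Fix $\varepsilon\in(0,1]$ so small that $|A-I|\le2\varepsilon$ implies $|L_Aw-Lw|\le|\nabla^2w|/(2K)$ pointwise. Then (4) gives

$$\|\nabla^2w\|_r\le 2K\|L_Aw\|_r\qquad\text{if }\|A-I\|_\infty\le2\varepsilon. \tag{5}$$

No regularity of $A$ is needed here.

## 3. Proof of Proposition 2

By (2), the norms in (3) are bounded on compact subintervals of $[0,T^*)$. We may therefore move the time origin close to $T^*$ and assume

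$$\int_0^{T^*}m\,dt\le\varepsilon .$$

Let $(\rho_0,u_0)$ be the solution at the new origin. Constants, including those in $O(\cdot)$, may depend on these data and on $T^*$, but not on $t<T^*$. Our convention is $(\nabla u)_{ij}=\partial_ju^i$.

### The flow

Define $X$ by $X_t=u(t,X)$ and $X(0,y)=y$. Set

$$\xi=X-y,\qquad F=\nabla X,\qquad A=F^{-1},\qquad J=\det F,\qquad \tilde f(t,y)=f(t,X(t,y)).$$

By (2) and the Sobolev embedding, $u\in L^2(0,T;C^1_b)$ for $T<T^*$. So $X(t,\cdot)$ is a $C^1$ diffeomorphism of $\overline\Omega$ that fixes any boundary points. We have

$$\partial_t\tilde f=\widetilde{\dot f},\qquad F_t=\widetilde{\nabla u}\,F,\qquad A_t=-A\,\widetilde{\nabla u},\qquad J_t=J\,\widetilde{\operatorname{div}u}.$$

These equations and the continuity equation give

$$|F-I|,\ |A-I|\le 2\varepsilon,\qquad |A_t|\le Cm,\qquad e^{-1}\le J\le e,\qquad \tilde\rho=\rho_0/J. \tag{6}$$

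In particular, $f$ and $\tilde f$ have comparable Lebesgue norms, and $\|\rho(t)\|_s\le C$ for $2\le s\le\infty$.

Differentiating $\xi_t=\tilde u$ twice gives

$$\partial_t\partial_k\partial_l\xi=F_{ik}F_{jl}\,\widetilde{\partial_i\partial_ju}+\widetilde{\nabla u}\;\partial_k\partial_l\xi. \tag{7}$$

For $T<T^*$ we have $\xi\in C([0,T];V)$ and $\nabla^2\xi\in H^1(0,T;L^2\cap L^q)$. To check the second assertion, extend $u$ in space if necessary and mollify it in $x$. For the resulting smooth flows, (7), (2) and Gronwall's inequality bound $\nabla^2\xi$ in $L^\infty(0,T;L^2\cap L^q)$. This bound passes to the limit, and the Sobolev chain rule then gives (7). We use this regularity only qualitatively.

### Step 1. The velocity

Put

$$
S=\mu\nabla u+(\kappa\operatorname{div}u-P)I,\qquad
W=\frac\mu2|\nabla u|^2+\frac\kappa2(\operatorname{div}u)^2-P\operatorname{div}u+\frac4\mu P^2 .
$$

The momentum equation reads $\rho\dot u=\operatorname{div}S$. Since $|P\operatorname{div}u|\le\frac\mu4|\nabla u|^2+\frac3\mu P^2$, the quantity $W$ is comparable to $|\nabla u|^2+P^2$.

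The derivative of $W$ with respect to the matrix $\nabla u$ is $S$. The material derivatives of $\nabla u$ and $P$ are $\nabla\dot u-(\nabla u)^2$ and $-\gamma P\operatorname{div}u$. Hence

$$W_t+\operatorname{div}(Wu)=S:\nabla\dot u+O(|\nabla u|\,W).$$

Integrate over $\Omega$ and use $\int S:\nabla\dot u=-\int\rho|\dot u|^2$. This gives

$$\frac{d}{dt}\int W+\int\rho|\dot u|^2\le C\int|\nabla u|\,W. \tag{8}$$

The integrations are justified by (2). Indeed, for $T<T^*$ the velocity is bounded, $\nabla u$ and $P$ lie in $H^1((0,T)\times\Omega)$, and $\dot u\in L^2(0,T;V)$. In $\mathbb R^3$, test with $\chi_R\dot u$, where $\chi_R$ is a standard cutoff at scale $R$. The error is at most $\|S\|_{L^2(|x|>R)}\|\dot u\|_6\|\nabla\chi_R\|_3$, which tends to zero.

The right side of (8) is at most $Cm\int W$. Gronwall's inequality gives $\|\nabla u\|_2\le C$, and Sobolev's inequality gives

$$\|u(t)\|_V\le C. \tag{9}$$

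On the torus, (9) also needs a bound for the mean $\bar u$. This follows from conservation of mass and momentum and Poincaré's inequality, since
$$|\bar u|\int\rho\le\Big|\int\rho u\Big|+\|\rho\|_2\|u-\bar u\|_2\le C .$$

### Step 2. The density gradient

Let $r\in\{2,q\}$, and define $s\in[3,\infty]$ by $1/s=1/r-1/6$. By (6) and (9),

$$\|\rho u\|_r\le\|\rho\|_s\|u\|_6\le C. \tag{10}$$

Differentiating $\tilde\rho=\rho_0/J$, and using (6) and the boundedness of $\rho$, we find

$$|\widetilde{\nabla\rho}|+|\widetilde{\nabla P}|\le C\big(|\nabla\rho_0|+|\nabla^2\xi|\big). \tag{11}$$

It remains to bound $\|\nabla^2\xi\|_r$.

Multiply (7) by $L^{ij}A_{ki}A_{lj}$, using new summation indices $i,j$. Since $FA=I$ and $|A_t|\le Cm$, we get

$$\partial_t(L_A\xi)=\widetilde{Lu}+O\big(m|\nabla^2\xi|\big).$$

On the other hand, (1) gives

$$\partial_t(\widetilde{\rho u})=\widetilde{Lu}-\widetilde{\nabla P}-\widetilde{\rho u}\;\widetilde{\operatorname{div}u}.$$

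On subtracting, the viscous term cancels:

$$\boxed{\ \partial_t\big(L_A\xi-\widetilde{\rho u}\big)=\widetilde{\nabla P}+O\big(m|\widetilde{\rho u}|+m|\nabla^2\xi|\big).\ } \tag{12}$$

Integrate (12) from $0$ to $t$, recall that $\xi(0)=0$, and take $L^r$ norms. By (5), (10) and (11),

$$\|\nabla^2\xi(t)\|_r\le2K\|L_A\xi(t)\|_r\le C+C\int_0^t(1+m)\,\|\nabla^2\xi\|_r\,d\tau .$$

Gronwall's inequality bounds $\|\nabla^2\xi\|_r$ on $[0,T^*)$. Then (11) bounds $\|\nabla\rho\|_r$ for $r=2$ and $r=q$. Together with (6) and (9), this is (3).

This proves Proposition 2, and hence Theorem 1. ∎

## Appendix. Deriving (B) from (A)

This known part of the local theory does not use the hypothesis $m\in L^1(0,T^*)$, and it plays no role in Proposition 2. The calculation is Hoff's [H].

Assume $T^*<\infty$ and (3), and put $E=1+\int\rho|\dot u|^2$. By (1) and (4), $\|\nabla u\|_{H^1}^2\le CE$. Consequently

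$$\int W^2\le C+C\|\nabla u\|_2\|\nabla u\|_6^3\le CE^{3/2}.$$

Inequality (8) holds for every strong solution. By Cauchy–Schwarz, its right side is at most $CE^{3/4}\le\frac12E+C$. Thus $E\in L^1(0,T^*)$.

On each $[0,T]$ with $T<T^*$, the fields $F$, $A$ and $J^{\pm1}$ are bounded. Put $b=\widetilde{\dot u}$ and $\Sigma=J\tilde SA^{\mathsf T}$. Changing variables in the weak form of $\rho\dot u=\operatorname{div}S$ gives $\rho_0b=\operatorname{div}\Sigma$. Moreover $\Sigma_t=J\tilde MA^{\mathsf T}$, where

$$M=\dot S+S\operatorname{div}u-S(\nabla u)^{\mathsf T}=\mu\nabla\dot u+\kappa(\operatorname{div}\dot u)I+O(W).$$

By (2), we have $b\in L^2(0,T;V)$, $\sqrt{\rho_0}\,b\in L^\infty(0,T;L^2)$ and $\Sigma_t\in L^2(0,T;L^2)$. We may therefore test $(\rho_0b)_t=\operatorname{div}\Sigma_t$ with $b$, after mollifying in time and, in $\mathbb R^3$, cutting off as in Step 1. It follows that $E$ has a locally absolutely continuous representative, and

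$$\tfrac12E'=-\int\Sigma_t:\nabla b\,dy=-\int M:\nabla\dot u\,dx\le C\int W^2\le CE^2,$$

with $C$ independent of $T$. Hence $(\log E)'\le CE\in L^1(0,T^*)$, so $E$ is bounded.

For almost every $t$, the pair $(\rho,u)(t)$ therefore satisfies the hypotheses of (A), with $g=-\sqrt\rho\,\dot u(t)$ and with bounds independent of $t$. Restart from such a time close enough to $T^*$. By uniqueness, this extends the solution beyond $T^*$. ∎

## References

[ADN] S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, *Comm. Pure Appl. Math.* 17 (1964), 35–92.

[BD] D. Bresch, B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, *Comm. Math. Phys.* 238 (2003), 211–223.

[CCK] Y. Cho, H. J. Choe, H. Kim, Unique solvability of the initial boundary value problems for compressible viscous fluids, *J. Math. Pures Appl.* 83 (2004), 243–275.

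[D] R. Danchin, A Lagrangian approach for the compressible Navier–Stokes equations, arXiv:1201.6203.

[H] D. Hoff, Global solutions of the Navier–Stokes equations for multidimensional compressible flow with discontinuous initial data, *J. Differential Equations* 120 (1995), 215–254.

[HLX1] X. Huang, J. Li, Z. Xin, Blowup criterion for viscous baratropic flows with vacuum states, *Comm. Math. Phys.* 301 (2011), 23–35; arXiv:1004.5469.

[HLX2] X. Huang, J. Li, Z. Xin, Serrin type criterion for the three-dimensional viscous compressible flows, arXiv:1004.4748.

[HX1] X. Huang, Z. Xin, A blow-up criterion for the compressible Navier–Stokes equations, arXiv preprint, February 2009.

[HX2] X. Huang, Z. Xin, A blow-up criterion for classical solutions to the compressible Navier–Stokes equations, *Sci. China Math.* 53 (2010), 671–686.

[JW] L. Jiang, Y. Wang, On the blow up criterion for the 2-D compressible Navier–Stokes equations, *Czechoslovak Math. J.* 60 (2010), 195–209.

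[K] Ya. I. Kanel', On a model system of equations of one-dimensional gas motion, *Differential Equations* 4 (1968), 374–380.

[KS] A. V. Kazhikhov, V. V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, *Prikl. Mat. Mekh.* 41 (1977), 282–291.

[LYZ] Y. Li, J. Yin, H. Zheng, Blow-up criteria for the three-dimensional compressible Navier–Stokes/Cahn–Hilliard system with vacuum, arXiv:2612.05584.

[P] R. L. Pego, Phase transitions in one-dimensional nonlinear viscoelasticity: admissibility and stability, *Arch. Rational Mech. Anal.* 97 (1987), 353–394.

[SWZ] Y. Sun, C. Wang, Z. Zhang, A Beale–Kato–Majda blow-up criterion for the 3-D compressible Navier–Stokes equations, *J. Math. Pures Appl.* 95 (2011), 36–47; arXiv:1001.1247.
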